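# Entangled linear orders without instances of GCH

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that there is an entangled linear order of size $\beth_{\omega_1}^+$. This answers Shelah's question whether there is an entangled order of size $\lambda^+$ for some $\lambda=\lambda^{\aleph_0}$. We also prove that, for uncountable $\lambda$, a $(\lambda^+,\lambda)$-entangled order exists if and only if $\lambda^{<\lambda}=\lambda$. For every such $\lambda$, the analogues of the open graph axiom and of Baumgartner's axiom for the generalized Baire space ${}^\lambda\lambda$ are false.

## 1. Introduction

A linear order $I$ with $|I|\ge\mu$ is *$(\mu,\sigma)$-entangled* if the following holds. Whenever $\varepsilon<\sigma$, $u\subseteq\varepsilon$, and $t^k_\alpha$ ($\alpha<\mu$, $k<\varepsilon$) are distinct elements of $I$, there are $\alpha<\beta<\mu$ such that
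$$t^k_\alpha<t^k_\beta\iff k\in u\qquad(k<\varepsilon).$$
The order is *entangled* if it is $(|I|,\aleph_0)$-entangled. Shafir and Shelah [11] set the goal of characterizing the existence of such orders by cardinal arithmetic.

### Previous results

- Under $\mathrm{MA}_{\aleph_1}$ there is no entangled order of size $\aleph_1$ (Abraham–Shelah [2]). There is always one of size $\operatorname{cf}(2^{\aleph_0})$ (Bonnet–Shelah [4], Todorčević [12]). At larger $\lambda=2^{<\lambda}$, this diagonalization yields size $\lambda^+$ when $2^\lambda=\lambda^+$.
- Shafir and Shelah [11, Theorem 2.13] obtained a $(\lambda^+,\lambda)$-entangled order from $\lambda=\lambda^{<\lambda}>\beth_\omega$ and $2^\lambda=\lambda^+$. Inamdar and Rinot [6] have announced sufficient conditions improving a theorem of Shafir and Shelah, obtained through colourings of trees. I have seen only the abstract of their preprint.
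- Using pcf theory, Shelah [9] proved that for every $\sigma$ there are $(\lambda^+,\sigma)$-entangled orders for a proper class of $\lambda$. He could ensure $\lambda^{\aleph_0}=\lambda$ only under additional cardinal arithmetic hypotheses. He asked in [10, Question 5.12]:

> Is there an entangled linear order of cardinality $\lambda^+$, where $\lambda=\lambda^{\aleph_0}$?

### New results

**Theorem 1.** *Suppose that one of the following holds.*

- **(R)** *$\lambda=\lambda^{<\lambda}$ is uncountable.*
- **(S)** *$\lambda$ is a singular strong limit cardinal of uncountable cofinality that is not a limit of strongly inaccessible cardinals.*

*Then there is a $(\lambda^+,\operatorname{cf}\lambda)$-entangled linear order of size $\lambda^+$.*

Nothing is assumed about $2^\lambda$, and no guessing principle is used. The parameter $\operatorname{cf}\lambda$ is optimal in both cases (see §5). Cardinals satisfying (S) exist in ZFC, so Shelah's question has a positive answer.

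**Corollary 2.** *For every infinite cardinal $\sigma$ and every ordinal $\alpha$, the cardinal $\lambda=\beth_{\alpha+\sigma^+}$ satisfies $\lambda^\sigma=\lambda$, and there is a $(\lambda^+,\sigma^+)$-entangled order of size $\lambda^+$.*

Case (R) gives a characterization of the kind sought in [11].

**Corollary 3.** *For uncountable $\lambda$, a $(\lambda^+,\lambda)$-entangled order exists if and only if $\lambda^{<\lambda}=\lambda$. In particular, CH is equivalent to the existence of an $(\aleph_2,\aleph_1)$-entangled order. Also, $2^{\aleph_0}\le\aleph_2$ implies that there is an entangled order of size $\aleph_2$.*

For $X\subseteq{}^\lambda\lambda$ with the bounded topology, $\mathrm{OGA}_\lambda(X)$ says that every open graph on $X$ is $\lambda$-colourable or has a complete subgraph of size $\lambda^+$. Relative to an inaccessible cardinal, it is consistent that this holds for all definable $X$ (Schlicht–Sziráki [7]). The next corollary shows that it never holds for all $X$ when $\lambda=\lambda^{<\lambda}$ is uncountable.

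Let $R_\lambda$ be the lexicographically ordered set of those members of ${}^\lambda2$ that are not eventually constant. A subset of $R_\lambda$ is *$\lambda^+$-dense* if it meets every nonempty open interval in exactly $\lambda^+$ points. Baumgartner [3] proved it consistent that any two $\aleph_1$-dense subsets of $R_\omega$ are isomorphic.

**Corollary 4.** *Let $\lambda=\lambda^{<\lambda}$ be uncountable.*

1. *There are $X\subseteq{}^\lambda\lambda$ of size $\lambda^+$ and a continuous $d:[X]^2\to\lambda$ that takes every value on every subset of $X$ of size $\lambda^+$. Hence $\mathrm{OGA}_\lambda(X)$ fails, as does the analogue of the open colouring axiom of [1].*
2. *There are two $\lambda^+$-dense subsets of $R_\lambda$ with no isomorphic or anti-isomorphic subsets of size $\lambda^+$.*

### Method and credits

We construct $\lambda^+$ branches of a tree so that later branches record earlier ones. A splitting of one pair of branches is then inherited by all coordinates of a pair of tuples. The main work is to control where the splitting occurs.

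Twisting a lexicographic order by a colouring of nodes is the method of [11, Theorem 2.13]. The sets $D_\beta(\xi)$ of §3 correspond to Todorčević's function $\rho$, and our use of splitting levels resembles his filter associated with a Lipschitz tree [13]. Kubiś and Vejnar [14] use a similar coding of earlier points by later ones. The iteration in Lemma 7 is in the spirit of Devlin–Shelah [5]. Lemma 8 is an elementary analogue of the existence of pcf generators. The only pcf theorem we use is the existence of scales.

## 2. Simultaneous splitting

From now on $\lambda$ satisfies (R) or (S). In both cases $\lambda^{<\operatorname{cf}\lambda}=\lambda$.

A *matrix* is a set $\mathcal A$ of $\lambda^+$ injective functions $a:\varepsilon\to\lambda^+$ with pairwise disjoint ranges, for some fixed $\varepsilon$ with $0<\varepsilon<\operatorname{cf}\lambda$. For every $\gamma<\lambda^+$, a matrix has a member all of whose entries exceed $\gamma$.

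**Theorem 5.** *There are distinct $w_\beta\in{}^\lambda\lambda$ $(\beta<\lambda^+)$, whose set $T$ of proper initial segments has size $\lambda$, and a map $c:T\to\lambda$ with the following property.*

*For every matrix $\mathcal A$ and every $j<\lambda$, there are $a,b\in\mathcal A$ and $v\ne v'$ such that for each $k\in\operatorname{dom}a$, some $s_k\in T$ satisfies*
$$c(s_k)=j,\qquad s_k{}^\frown v\subseteq w_{a(k)},\qquad s_k{}^\frown v'\subseteq w_{b(k)}.$$

In proving this, we may take the entries of the $w_\beta$ from any set of size $\lambda$.

*Proof of Theorem 1 from Theorem 5.* List the subsets of $T$ of size $<\operatorname{cf}\lambda$ as $\langle P_j:j<\lambda\rangle$. Call $s\in T$ *direct* if it extends a member of $P_{c(s)}$.

To compare $\beta\ne\beta'$, let $s$ be the longest common initial segment of $w_\beta$ and $w_{\beta'}$. Compare their next entries in the usual order if $s$ is direct, and in the reverse order otherwise. This is a lexicographic order with a linear order chosen at each node, so it is a linear order $\prec$ on $\lambda^+$.

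Let $\mathcal A$ be a matrix of $\varepsilon$-tuples, and let $u\subseteq\varepsilon$. For each $a\in\mathcal A$ there is $\delta<\lambda$ such that the nodes $w_{a(k)}{\restriction}\delta$ ($k<\varepsilon$) are distinct. Since $\lambda^{|\varepsilon|}=\lambda$, we can shrink $\mathcal A$ so that $\delta$ and the nodes $t_k=w_{a(k)}{\restriction}\delta$ do not depend on $a$.

Choose $j$ with $P_j=\{t_k:k\in u\}$ and apply Theorem 5. Interchanging $a$ and $b$ if necessary, assume $v<v'$. The node $s_k$ extends $t_k$, so it is direct exactly when $k\in u$. Hence $a(k)\prec b(k)$ exactly when $k\in u$.

Finally, given an enumeration $\langle a_\alpha:\alpha<\lambda^+\rangle$ of a matrix, we must obtain the two indices in increasing order. Apply the above to the tuples $a_{2\alpha}{}^\frown a_{2\alpha+1}$, with pattern $u$ on the first half and its complement on the second. This gives $\alpha\neq\beta$. If $\alpha<\beta$, use the indices $2\alpha<2\beta$. Otherwise use $2\beta+1<2\alpha+1$. ∎

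## 3. Proof of Theorem 5 in case (R)

Here $\lambda$ is regular. The set $H=H(\lambda)$ has size $\lambda$ and is closed under sequences of length $<\lambda$.

### Coherent sets

Fix sets $D_\beta(\xi)$, for $\beta<\lambda^+$ and $\xi<\lambda$, such that:

- $\beta\in D_\beta(0)$, $|D_\beta(\xi)|<\lambda$, and the sets $D_\beta(\xi)$ increase with $\xi$ and have union $\beta+1$;
- if $\alpha\in D_\beta(\xi)$, then $D_\alpha(\xi)=D_\beta(\xi)\cap(\alpha+1)$.

They are constructed by recursion, starting with $D_0(\xi)=\{0\}$. For $\beta>0$, write $\beta=\{\alpha_i:i<\lambda\}$. Let $I_\xi$ be the set of $i\le\xi$ such that $\alpha_j\in D_{\alpha_{j'}}(\xi)$ whenever $j,j'\le i$ and $\alpha_j\le\alpha_{j'}$. Put
$$D_\beta(\xi)=\{\beta\}\cup\bigcup_{i\in I_\xi}D_{\alpha_i}(\xi).$$
The sets $I_\xi$ increase with union $\lambda$. Of any two sets $D_{\alpha_i}(\xi)$ with $i\in I_\xi$, one is an initial segment of the other. Both requirements follow.

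Write $D^-_\beta(\xi)=\{\beta\}\cup\bigcup_{\eta<\xi}D_\beta(\eta)$.

### Systems and sources

A *system* is a sequence $y=\langle y_\beta:\beta<\lambda^+\rangle$ of distinct functions from $\lambda$ to $H$. If $\langle d_\iota:\iota<\vartheta\rangle$ is the increasing enumeration of $D_\beta(\xi)$, put
$$\hat y_\beta(\xi)=\Big\langle\big(y_{d_\iota}(\eta),\ \{\iota':d_{\iota'}\in D_{d_\iota}(\eta)\}\big):\iota<\vartheta,\ \eta\le\xi\Big\rangle\in H.$$
Thus $\hat y_\beta(\xi)=\hat y_{\beta'}(\xi)$ if and only if there is an order isomorphism $\pi:D_\beta(\xi)\to D_{\beta'}(\xi)$ such that
$$y_\alpha(\eta)=y_{\pi\alpha}(\eta)\quad\text{and}\quad\pi[D_\alpha(\eta)]=D_{\pi\alpha}(\eta)\qquad(\alpha\in D_\beta(\xi),\ \eta\le\xi).$$
In that case $\pi\beta=\beta'$, and restricting $\pi$ shows that
$$\hat y_\alpha(\eta)=\hat y_{\pi\alpha}(\eta)\qquad(\alpha\in D_\beta(\xi),\ \eta\le\xi).\tag{1}$$

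The functions $\hat y_\beta$ are distinct. Given $\beta\ne\beta'$, let $\xi$ be least with $\hat y_\beta(\xi)\ne\hat y_{\beta'}(\xi)$. The isomorphisms at levels below $\xi$, together with $\beta\mapsto\beta'$, combine into an order isomorphism $\pi:D^-_\beta(\xi)\to D^-_{\beta'}(\xi)$. By (1), $\hat y_\alpha{\restriction}\xi=\hat y_{\pi\alpha}{\restriction}\xi$ for all $\alpha$ in its domain.

Let $\gamma$ be the least $\alpha\in D^-_\beta(\xi)$ with $\hat y_\alpha(\xi)\ne\hat y_{\pi\alpha}(\xi)$. It exists because $\alpha=\beta$ qualifies. Define
$$\operatorname{sp}_y(\beta,\beta')=(\xi,\gamma,\pi\gamma).$$

**Lemma 6.**

(a) *If $\operatorname{sp}_y(\beta,\beta')=(\xi,\gamma,\gamma')$, then $\operatorname{sp}_y(\gamma,\gamma')=(\xi,\gamma,\gamma')$.*

(b) *Suppose that $\operatorname{sp}_y(\gamma,\gamma')=(\xi,\gamma,\gamma')$, $\eta<\xi$, $\gamma\in D_\beta(\eta)$, $\gamma'\in D_{\beta'}(\eta)$, and $\hat y_\beta{\restriction}\xi=\hat y_{\beta'}{\restriction}\xi$. Then $\beta\ne\beta'$ and $\operatorname{sp}_y(\beta,\beta')=(\xi,\gamma,\gamma')$.*

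*Proof.* In both parts we have an isomorphism $\pi:D^-_\beta(\xi)\to D^-_{\beta'}(\xi)$ as above. By coherence, $D^-_\gamma(\xi)=D^-_\beta(\xi)\cap(\gamma+1)$, and $\pi$ restricts to the isomorphism of this set with $D^-_{\pi\gamma}(\xi)$. This gives (a).

In (b), the sets $D_\gamma(\eta)$ and $D_{\gamma'}(\eta)$ have the same order type, and they are initial segments of $D_\beta(\eta)$ and $D_{\beta'}(\eta)$ respectively. So $\pi\gamma=\gamma'$. An isomorphism witnessing $\hat y_\beta(\xi)=\hat y_{\beta'}(\xi)$ would extend $\pi$, and (1) would give $\hat y_\gamma(\xi)=\hat y_{\gamma'}(\xi)$, which is false. Thus $\hat y_\beta$ and $\hat y_{\beta'}$ first differ at $\xi$. The minimality of $\gamma$ follows from the first paragraph. ∎

Call $\gamma$ a *source for $\mathcal A$ at level $\xi$* if there are $a,b\in\mathcal A$ and $\gamma'$ such that $\operatorname{sp}_y(a(k),b(k))=(\xi,\gamma,\gamma')$ for all $k$. Let $S_y(\mathcal A)$ be the set of $\gamma$ that are sources for $\mathcal A$ at unboundedly many levels.

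**Lemma 7.** *There is a system $y$ such that $\bigcap_{\zeta<\lambda}S_y(\mathcal A_\zeta)$ has size $\lambda^+$ for every sequence $\langle\mathcal A_\zeta:\zeta<\lambda\rangle$ of matrices.*

*Proof.* Suppose not. We define systems $y^n$ for $n<\omega$, starting with an arbitrary $y^0$.

Given $y^n$, choose matrices $\mathcal A^n_\zeta$ such that $B_n=\bigcap_{\zeta<\lambda}S_{y^n}(\mathcal A^n_\zeta)$ has size at most $\lambda$. Fix an injection $e_n:B_n\to\lambda$. To each $\gamma<\lambda^+$ we assign a tuple $a^n_\gamma$ and a label $\ell_n(\gamma)\in H$.

If $\gamma\in B_n$, let $a^n_\gamma$ be empty and let $\ell_n(\gamma)=(0,e_n(\gamma))$.

If $\gamma\notin B_n$, choose $\zeta$ with $\gamma\notin S_{y^n}(\mathcal A^n_\zeta)$, and choose $a^n_\gamma\in\mathcal A^n_\zeta$ with all entries above $\gamma$. Then choose $\eta<\lambda$ so large that:

- $\gamma\in D_{a^n_\gamma(k)}(\eta)$ for every $k$;
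- with respect to $y^n$, the ordinal $\gamma$ is not a source for $\mathcal A^n_\zeta$ at any level above $\eta$.

Put $\ell_n(\gamma)=\big(1,(\zeta,\eta,\hat y^n_\gamma(\eta))\big)$.

Now define
$$y^{n+1}_\gamma(\xi)=\Big(y^n_\gamma(\xi),\ \ell_n(\gamma),\ \big\langle\hat y^n_{a^n_\gamma(k)}(\xi):k\in\operatorname{dom}a^n_\gamma\big\rangle\Big).$$
Finally, put $y^\omega_\gamma(\xi)=\langle y^n_\gamma(\xi):n<\omega\rangle$. This belongs to $H$ because $\lambda$ is uncountable, so $y^\omega$ is a system.

Since $|H|=\lambda$, there are $\beta\ne\beta'$ with $\hat y^\omega_\beta(0)=\hat y^\omega_{\beta'}(0)$. By Lemma 6(a), there are $\gamma\ne\gamma'$ and $\xi>0$ with $\operatorname{sp}_{y^\omega}(\gamma,\gamma')=(\xi,\gamma,\gamma')$.

Isomorphisms between well-orders are unique. Hence two values of $\hat y^\omega$ at the same level agree if and only if the corresponding values of every $\hat y^n$ agree. Choose $n$ with $\hat y^n_\gamma(\xi)\ne\hat y^n_{\gamma'}(\xi)$. Then
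$$\operatorname{sp}_{y^n}(\gamma,\gamma')=(\xi,\gamma,\gamma').$$

We also have $y^{n+1}_\gamma{\restriction}\xi=y^{n+1}_{\gamma'}{\restriction}\xi$. As $\xi>0$, the labels $\ell_n(\gamma)$ and $\ell_n(\gamma')$ are equal. So neither ordinal lies in $B_n$, the same $\zeta$ and $\eta$ were chosen for both, and $\hat y^n_\gamma(\eta)=\hat y^n_{\gamma'}(\eta)$. By (1), $\eta<\xi$.

Let $a=a^n_\gamma$ and $b=a^n_{\gamma'}$. Both belong to $\mathcal A^n_\zeta$. The third component of $y^{n+1}$ gives $\hat y^n_{a(k)}{\restriction}\xi=\hat y^n_{b(k)}{\restriction}\xi$ for every $k$. By Lemma 6(b), $\operatorname{sp}_{y^n}(a(k),b(k))=(\xi,\gamma,\gamma')$ for every $k$. Thus $\gamma$ is a source for $\mathcal A^n_\zeta$ at level $\xi>\eta$, a contradiction. ∎

### The colouring

Fix $y$ as in Lemma 7. Call $r\in{}^{<\lambda}H$ *positive* if for every matrix $\mathcal A$ there is $\gamma\in S_y(\mathcal A)$ with $r\subseteq\hat y_\gamma$.

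For each non-positive $r$, choose a matrix witnessing this. There are at most $\lambda$ such $r$. So Lemma 7 gives a set $\Gamma$ of size $\lambda^+$ such that, for $\gamma\in\Gamma$, every proper initial segment of $\hat y_\gamma$ is positive.

At most $\lambda$ of the branches $\hat y_\gamma$ ($\gamma\in\Gamma$) have a proper initial segment shared with no other. So there is one from which others split off at unboundedly many levels. Taking a node just after each such splitting gives pairwise incomparable positive nodes $r_j$ ($j<\lambda$).

Let $w_\beta$ be the concatenation, over $\xi<\lambda$, of the blocks
$$\langle\hat y_\alpha(\xi):\alpha\in D^-_\beta(\xi)\rangle,$$
each listed in increasing order of $\alpha$. Then $w_\beta\in{}^\lambda H$, so $|T|=\lambda$.

Suppose $\operatorname{sp}_y(\beta,\beta')=(\xi,\gamma,\gamma')$. Then $w_\beta$ and $w_{\beta'}$ have the same blocks before block $\xi$. Their first difference occurs in block $\xi$, with entries $\hat y_\gamma(\xi)$ and $\hat y_{\gamma'}(\xi)$. In particular, the $w_\beta$ are distinct.

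If $s$ is the part of $w_\beta$ preceding the entry indexed by $(\xi,\alpha)$, put $r(s)=\hat y_\alpha{\restriction}\xi$. This depends only on $s$. Indeed, if also $s\subseteq w_{\beta'}$, then $\hat y_\beta{\restriction}\xi=\hat y_{\beta'}{\restriction}\xi$, the next entry of $w_{\beta'}$ is indexed by $(\xi,\pi\alpha)$, and $\hat y_\alpha{\restriction}\xi=\hat y_{\pi\alpha}{\restriction}\xi$.

Set $c(s)=j$ if $r_j\subseteq r(s)$, and $c(s)=0$ if there is no such $j$.

Given $\mathcal A$ and $j$, choose $\gamma\in S_y(\mathcal A)$ with $r_j\subseteq\hat y_\gamma$. Choose $a,b,\gamma'$ witnessing that $\gamma$ is a source for $\mathcal A$ at some level $\xi$ above the length of $r_j$. Then $a$, $b$, $v=\hat y_\gamma(\xi)$ and $v'=\hat y_{\gamma'}(\xi)$ are as required. This proves Theorem 5 in case (R). ∎

## 4. Proof of Theorem 5 in case (S)

Let $\kappa=\operatorname{cf}\lambda$. Fix a continuous, strictly increasing sequence of cardinals $\langle\mu_i:i<\kappa\rangle$ cofinal in $\lambda$, with $\mu_0$ above $2^\kappa$ and above every strongly inaccessible cardinal below $\lambda$. Put $\nu_i=2^{\mu_i}$. The phrase *almost all $i$* means all sufficiently large $i<\kappa$.

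In this section, the sets $D_\beta(i)$, for $\beta<\lambda^+$ and $i<\kappa$, satisfy:

- $\beta\in D_\beta(0)$, $|D_\beta(i)|\le\mu_i$, and the sets $D_\beta(i)$ increase with $i$ and have union $\beta+1$;
- if $\alpha\in D_\beta(i)$, then $D_\alpha(i)\subseteq D_\beta(i)$.

To obtain them, write $\beta$ as an increasing union of sets $E_i$ with $|E_i|\le\mu_i$, and recursively put $D_\beta(i)=\{\beta\}\cup\bigcup_{\alpha\in E_i}D_\alpha(i)$.

### Small and large families

A *family* is a sequence $z=\langle z_\alpha:\alpha<\lambda^+\rangle$ of functions with domain $\kappa$. Write
$$z[\beta,i]=\{z_\alpha(i):\alpha\in D_\beta(i)\}.$$
If $\beta<\beta'$, then $D_\beta(i)\subseteq D_{\beta'}(i)$, and hence $z[\beta,i]\subseteq z[\beta',i]$, for almost all $i$.

A *slalom* is a sequence $W=\langle W_i:i<\kappa\rangle$ with $|W_i|\le\nu_i$. For $S\subseteq\kappa$, we say:

- $z$ is *small on $S$* if there is a slalom $W$ such that, for every $\beta$, we have $z[\beta,i]\subseteq W_i$ for almost all $i\in S$;
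- $z$ is *large on $S$* if for every slalom $W$ there is $\beta$ such that $z[\beta,i]\not\subseteq W_i$ for almost all $i\in S$.

We omit $S$ when $S=\kappa$.

**Lemma 8.** *Let $z^t$ $(t\in\Theta)$ be families, where $|\Theta|\le2^\kappa$. There is $R\subseteq\kappa\times\Theta$ with the following properties.*

(a) *There is a slalom $W$ such that for every $\beta$, for almost all $i$, every $t$ with $(i,t)\in R$ satisfies $z^t[\beta,i]\subseteq W_i$.*

(b) *For every slalom $W'$ there is $\beta$ such that, for almost all $i$, every $t$ with $(i,t)\notin R$ satisfies $z^t[\beta,i]\not\subseteq W'_i$.*

*In particular, every family is small on some set and large on its complement.*

*Proof.* Compare subsets of $\kappa\times\Theta$ modulo sets that are bounded in the first coordinate. For a slalom $W$, the sets
$$R(W,\beta)=\{(i,t):z^t[\beta,i]\subseteq W_i\}$$
decrease with $\beta$ in this sense. Since $2^{2^\kappa}<\lambda$, one value occurs for cofinally many $\beta$. So, modulo bounded sets, they are eventually equal to a fixed set $R(W)$.

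Choose one slalom for each set of the form $R(W')$, and let $W$ be their coordinatewise union. This is a slalom because $2^{2^\kappa}\le\nu_0$. Modulo bounded sets, $R=R(W)$ contains every $R(W')$. Both assertions follow. ∎

**Lemma 9.** *There are cardinals $\tau(i)$, with $\mu_i<\tau(i)<\lambda$, such that:*

(a) *some large family $z$ satisfies $z_\alpha(i)\subseteq\tau(i)$ for all $\alpha,i$;*

(b) *if $g(i)<\tau(i)$ for all $i$, then every family $y$ with $y_\alpha(i)\subseteq g(i)$ for all $\alpha,i$ is small.*

*Proof.* Let $\mathcal B$ be the set of functions $\tau:\kappa\to\lambda$ satisfying (a).

We use Shelah's scale theorem [8, Chapter II, Theorem 1.5]. It provides an increasing sequence of regular cardinals $\langle\lambda_i:i<\kappa\rangle$ cofinal in $\lambda$, and a sequence $\langle f_\alpha:\alpha<\lambda^+\rangle$ that is increasing and cofinal in $\prod_i\lambda_i$ under eventual domination. Passing to a subsequence of the $\lambda_i$, assume $\lambda_i>\nu_i$. For any slalom $W$, some $f_\beta$ eventually exceeds $i\mapsto\sup(W_i\cap\lambda_i)$. So the scale is a large family, and $\mathcal B\neq\emptyset$.

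We claim that $\mathcal B$ has a least element under eventual $\le$. Take an elementary submodel $M$ of a sufficiently large $H(\chi)$, of size $2^\kappa$ and closed under $\kappa$-sequences, with $\mathcal B\in M$. Put $\Theta=\mathcal B\cap M$. For each $t\in\Theta$, choose a large family $z^t$ witnessing $t\in\mathcal B$, and let $R$ be given by Lemma 8.

By Lemma 8(a) and largeness, each $t\in\Theta$ satisfies $(i,t)\notin R$ for almost all $i$. Among the $t$ with $(i,t)\notin R$, choose $t_i$ with $t_i(i)$ least. On the bounded set of $i$ where there is no such $t$, choose $t_i\in\Theta$ arbitrarily. Put $\tau(i)=t_i(i)$.

By Lemma 8(b), the family $z_\alpha(i)=z^{t_i}_\alpha(i)$ is large, so $\tau\in\mathcal B$. By closure, $\tau\in M$. Moreover, $\tau$ is eventually $\le$ each member of $\mathcal B\cap M$. By elementarity, it is eventually $\le$ each member of $\mathcal B$. This proves the claim.

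By minimality, $\tau(i)$ is a cardinal for almost all $i$. By largeness, $\tau(i)>\mu_i$ for almost all $i$. Change $\tau$ and $z$ on a bounded set so that both statements hold for all $i$.

If (b) failed, then by Lemma 8 the family $y$ would be large on an unbounded set $S$. The family equal to $y$ on $S$ and to $z$ elsewhere would be large. This contradicts the minimality of $\tau$. ∎

The next lemma is the only place where we use the hypothesis about inaccessible cardinals.

**Lemma 10.** *There is a large family $x$, whose values are functions $x_\alpha(i):\nu_i\to\mathcal P(\tau(i))$, such that for every $g\in\prod_i\nu_i$ the family*
$$x^g_\alpha(i)=x_\alpha(i)(g(i))$$
*is small.*

*Proof.* Let $z$ be as in Lemma 9(a). Put $K_0=\{i:\operatorname{cf}\tau(i)\le\nu_i\}$ and $K_1=\kappa\setminus K_0$. When applying Lemma 9(b) on one of these sets, we use the value $\emptyset$ on the other.

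For $i\in K_0$, choose $\psi_i:\nu_i\to\tau(i)$ with cofinal range, and put
$$x_\alpha(i)(\eta)=z_\alpha(i)\cap\psi_i(\eta).$$
Every $x^g$ is small on $K_0$ by Lemma 9(b).

Now consider $i\in K_1$. Since $\tau(i)$ is not strongly inaccessible, there is a cardinal $\varrho(i)<\tau(i)$ with $\operatorname{cf}\tau(i)\le2^{\varrho(i)}$. Fix $\varphi_i:\mathcal P(\varrho(i))\to\tau(i)$ with cofinal range. As $|z[\beta,i]|<\operatorname{cf}\tau(i)$, we can choose $y_\beta(i)\subseteq\varrho(i)$ such that distinct members of $z[\beta,i]$ differ below $\varphi_i(y_\beta(i))$.

By Lemma 9(b), $y$ is small. Let $W$ witness this, with $W_i\subseteq\mathcal P(\varrho(i))$ for $i\in K_1$. Then $\delta(i)=\sup\varphi_i[W_i]$ is less than $\tau(i)$, because $\operatorname{cf}\tau(i)>\nu_i$. By Lemma 9(b) again, the family with values $z_\alpha(i)\cap\delta(i)$ is small on $K_1$.

We therefore have sets $q_i(\eta)$, for $\eta<\nu_i$, such that for every $\beta$ and almost all $i\in K_1$,
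$$Y\mapsto Y\cap\delta(i)\ \text{ maps } z[\beta,i]\text{ injectively into }\{q_i(\eta):\eta<\nu_i\}.\tag{2}$$
For $i\in K_1$, define
$$x_\alpha(i)(\eta)=\begin{cases}z_\alpha(i)&\text{if }z_\alpha(i)\cap\delta(i)=q_i(\eta),\\ \emptyset&\text{otherwise.}\end{cases}$$

Fix $g$. By (2), for each $\beta$ the set $x^g[\beta,i]$ has at most one nonempty member, for almost all $i\in K_1$. Put
$$v_\beta(i)=\bigcup x^g[\beta,i],\qquad Y_\beta=\{i\in K_1:v_\beta(i)\ne\emptyset\}.$$
If $\beta<\beta'$ and $Y_\beta=Y_{\beta'}$, then $v_\beta(i)=v_{\beta'}(i)$ for almost all $i\in K_1$, since $x^g[\beta,i]\subseteq x^g[\beta',i]$ for almost all $i$.

Choose one $\beta$ for each of the at most $2^\kappa$ possible sets $Y_\beta$. The corresponding values $v_\beta(i)$, together with $\emptyset$, form a slalom witnessing that $x^g$ is small on $K_1$. Hence $x^g$ is small.

Finally, for every $\beta$ and almost all $i$, each $\alpha\in D_\beta(i)$ satisfies
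$$z_\alpha(i)=\bigcup_{\eta<\nu_i}x_\alpha(i)(\eta).$$
Since $z$ is large, so is $x$. ∎

### The branches

The triples $(i,\eta,\iota)$ with $i<\kappa$, $\eta<\nu_i$ and $\iota<\mu_i^+$, ordered lexicographically, have order type $\lambda$. We use them as positions. Define
$$w_\beta(i,\eta,\iota)=x_\alpha(i)(\eta),$$
where $\alpha$ is the $\iota$-th element of $D_\beta(i)$. If there is no $\iota$-th element, the entry is a new symbol $*$.

If $\alpha<\beta$ and $\alpha\in D_\beta(i)$, then $D_\alpha(i)$ has smaller order type than $D_\beta(i)$. So the $w_\beta$ are distinct. Since $\lambda$ is a strong limit, $|T|=\lambda$.

The *$i$-past* of $\beta$ is the restriction of $w_\beta$ to positions with first coordinate below $i$. Let $C$ be the club of limit ordinals $i<\kappa$ such that $2^{\tau(i')}\le\mu_i$ for all $i'<i$. For $i\in C$, there are at most $\nu_i$ possible $i$-pasts.

For a matrix $\mathcal A$, let $L_i(\mathcal A)$ be the set of $\eta<\nu_i$ with the following property. There are $a,b\in\mathcal A$ and $v\ne v'$ such that, for every $k$, the branches $w_{a(k)}$ and $w_{b(k)}$ first differ at a position of the form $(i,\eta,\iota_k)$, where they take the values $v$ and $v'$ respectively.

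**Lemma 11.** *Let $\mathcal A_\zeta$ be matrices and let $g_\zeta\in\prod_i\nu_i$, for $\zeta<\lambda$. There is $p\in\prod_i\nu_i$ such that, for every $\zeta$,*
$$p(i)\in L_i(\mathcal A_\zeta)\setminus\{g_\zeta(i)\}\qquad\text{for almost all }i\in C.$$

*Proof.* Let $W^\zeta$ be a slalom witnessing that $x^{g_\zeta}$ is small. For each $\beta<\lambda^+$, choose ordinals $\beta=\beta_0<\beta_1<\cdots<\lambda^+$ and tuples $a_{\beta,n,\zeta}\in\mathcal A_\zeta$ with all entries between $\beta_n$ and $\beta_{n+1}$. Put
$$N_\beta(i)=\bigcup_{n<\omega}D_{\beta_n}(i).$$
This set has size at most $\mu_i$, and it includes $D_\alpha(i)$ whenever it contains $\alpha$.

Call $\zeta$ *ready for $(\beta,i)$* if $\zeta<\mu_i$ and, for all $n$ and $k$,
$$x^{g_\zeta}[\beta_n,i]\subseteq W^\zeta_i,\qquad \beta_n\in D_{a_{\beta,n,\zeta}(k)}(i),\qquad a_{\beta,n,\zeta}(k)\in D_{\beta_{n+1}}(i).$$
For fixed $\beta$ and $\zeta$, these are fewer than $\kappa$ conditions, because $\kappa$ is uncountable. Each holds for almost all $i$. So $\zeta$ is ready for $(\beta,i)$ for almost all $i$.

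Identify $N_\beta(i)$ with its order type. The *$i$-type* of $\beta$ consists of that order type and the following data:

- for each $\alpha\in N_\beta(i)$, the subset $D_\alpha(i)$ and the $i$-past of $\alpha$;
- the set of $\zeta$ that are ready for $(\beta,i)$;
- for each ready $\zeta$, the location in $N_\beta(i)$ of each $a_{\beta,n,\zeta}(k)$, and the function $\alpha\mapsto x_\alpha(i)(g_\zeta(i))$ from $N_\beta(i)$ to $W^\zeta_i$.

For $i\in C$, there are at most $\nu_i^{\mu_i}=\nu_i$ types. Choose a representative of each type that occurs, and put
$$W_i=\{x_\alpha(i):\alpha\in N_{\beta'}(i)\text{ for some representative }\beta'\}.$$
With $W_i=\emptyset$ for $i\notin C$, this is a slalom. Since $x$ is large, we can fix $\beta$ such that $x[\beta,i]\not\subseteq W_i$ for almost all $i$.

Consider such an $i\in C$. Let $\beta'$ represent the $i$-type of $\beta$, and let $\pi:N_\beta(i)\to N_{\beta'}(i)$ be the order isomorphism. Some $\alpha\in N_\beta(i)$ has $x_\alpha(i)\ne x_{\pi\alpha}(i)$. Let $(\eta,\alpha)\in\nu_i\times N_\beta(i)$ be lexicographically least such that
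$$v:=x_\alpha(i)(\eta)\ \ne\ x_{\pi\alpha}(i)(\eta)=:v'.$$
Set $p(i)=\eta$. Define $p$ arbitrarily at the remaining coordinates.

Suppose $\zeta$ is ready for $(\beta,i)$. Equality of types gives $\eta\ne g_\zeta(i)$. Choose $n$ with $\alpha\in D_{\beta_n}(i)$, and put $a=a_{\beta,n,\zeta}$ and $b=a_{\beta',n,\zeta}$. For every $k$, readiness gives
$$\alpha\in D_{a(k)}(i)\subseteq N_\beta(i).$$
By equality of types, $\pi(a(k))=b(k)$, the ordinals $a(k)$ and $b(k)$ have the same $i$-past, and $\pi$ maps $D_{a(k)}(i)$ onto $D_{b(k)}(i)$.

By the minimality of $(\eta,\alpha)$, the first difference between $w_{a(k)}$ and $w_{b(k)}$ is at $(i,\eta,\iota_k)$, where $\iota_k$ is the index of $\alpha$ in $D_{a(k)}(i)$. The values there are $v$ and $v'$. Thus $\eta\in L_i(\mathcal A_\zeta)$. ∎

### The colouring

**Lemma 12.** *There are pairwise disjoint sets $Q_j$ $(j<\lambda)$ of pairs such that, for every matrix $\mathcal A$ and every $j$, some $(i,\eta)\in Q_j$ satisfies $\eta\in L_i(\mathcal A)$.*

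*Proof.* Fix bijections $e_i:\nu_i\to\mathcal P(\mu_i)$. For $\xi<\kappa$, call a function $h:C\to\mathcal P(\mu_\xi)$ *$\xi$-universal* if for every matrix $\mathcal A$,
$$h(i)\in\{e_i(\eta)\cap\mu_\xi:\eta\in L_i(\mathcal A)\}\qquad\text{for almost all }i\in C.$$
Let $m_\xi$ be the number of $\xi$-universal functions modulo eventual equality. We first show that the cardinals $m_\xi$ are unbounded in $\lambda$.

There are only $\lambda$ pairs $(\xi,h)$. For each pair that is not universal, choose a matrix witnessing this. Applying Lemma 11 recursively, obtain functions $p_\gamma$ ($\gamma<\lambda^+$) such that:

- any two of them differ at almost all $i\in C$;
- for each $\gamma$ and each chosen matrix $\mathcal A$, we have $p_\gamma(i)\in L_i(\mathcal A)$ for almost all $i\in C$.

By the choice of the matrices, every function
$$h_{\gamma,\xi}(i)=e_i(p_\gamma(i))\cap\mu_\xi\qquad(i\in C)$$
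is $\xi$-universal.

Let $\gamma\ne\gamma'$. For almost all $i\in C$, the sets $e_i(p_\gamma(i))$ and $e_i(p_{\gamma'}(i))$ are distinct subsets of $\mu_i=\sup_{\xi<i}\mu_\xi$. They therefore differ below $\mu_\xi$ for some $\xi<i$. By Fodor's lemma, there is a single $\xi$ for which $h_{\gamma,\xi}$ and $h_{\gamma',\xi}$ are not eventually equal.

It follows that $\prod_{\xi<\kappa}m_\xi\ge\lambda^+$. Since $\lambda$ is a strong limit, the $m_\xi$ are unbounded in $\lambda$.

Now fix $r<\kappa$. Put $\theta=\mu_r^+$, and choose $\xi_r$ with $m_{\xi_r}>\theta^\kappa$. Recursively choose $\xi_r$-universal functions $h_j$ ($j<\theta$) such that each set
$$U_j=\big\{i\in C:h_j(i)\notin\{h_{j'}(i):j'<j\}\big\}$$
is unbounded. This is possible because, at each step, the functions for which this set would be bounded form at most $\theta^\kappa$ classes modulo eventual equality.

As $\theta$ is regular and greater than $2^\kappa$, there are $\theta$ indices $j$ with the same set $U_j$. After reindexing, we have an unbounded $S_r\subseteq C$ and $\xi_r$-universal functions $h^r_j$ ($j<\mu_r^+$) whose values are pairwise distinct at every point of $S_r$.

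Any $\kappa$ unbounded subsets of $\kappa$ can be shrunk to pairwise disjoint unbounded sets, by a recursion of length $\kappa$. So we may assume that the $S_r$ are pairwise disjoint. Put
$$Q_{r,j}=\{(i,\eta):i\in S_r,\ \eta<\nu_i,\ e_i(\eta)\cap\mu_{\xi_r}=h^r_j(i)\}\qquad(r<\kappa,\ j<\mu_r^+).$$
These are $\lambda$ pairwise disjoint sets, and universality gives the required property. ∎

For $s\in T$, let $(i,\eta,\iota)$ be the first position after $s$. Set $c(s)=j$ if $(i,\eta)\in Q_j$, and $c(s)=0$ if there is no such $j$. Lemma 12 and the definition of $L_i(\mathcal A)$ give Theorem 5 in case (S). ∎

## 5. Consequences

*Proof of Corollary 2.* The cardinal $\lambda=\beth_{\alpha+\sigma^+}$ is a singular strong limit of cofinality $\sigma^+$, so $\lambda^\sigma=\lambda$. A strongly inaccessible $\theta<\lambda$ satisfies $\theta=\beth_\theta$. Hence $\theta<\alpha+\sigma^+$, and so $\theta\le\max(|\alpha|,\sigma)<\lambda$. Thus (S) holds. ∎

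*Proof of Corollary 3, and optimality in Theorem 1.* We use the following result of Shafir and Shelah [11, Lemma 1.3 and Corollary 2.6]: a $(\mu,\sigma)$-entangled order of density $\chi$ satisfies $\chi^\theta<\mu$ for all $\theta<\sigma$. An order of density $\chi$ has size at most $2^\chi$. So when $\mu=\lambda^+$, we have $\chi\le\lambda<2^\chi$.

Suppose a $(\lambda^+,\lambda)$-entangled order exists. If $\chi<\lambda$, then $\chi^\chi\le\lambda$, a contradiction. Hence $\chi=\lambda$ and $\lambda^{<\lambda}=\lambda$. The converse is Theorem 1.

Under CH this gives an entangled order of size $\aleph_2$. If $2^{\aleph_0}=\aleph_2$, use the entangled order of size $\operatorname{cf}(2^{\aleph_0})$ from [4, 12].

Finally, under (R) or (S) we have $2^{<\lambda}=\lambda$, which again forces $\chi=\lambda$. Since $\lambda^{\operatorname{cf}\lambda}>\lambda$, no order is $(\lambda^+,(\operatorname{cf}\lambda)^+)$-entangled. ∎

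*Proof of Corollary 4.* (1) Let $X=\{w_\beta:\beta<\lambda^+\}$, and let $d(w,w')$ be the value of $c$ at the longest common initial segment of $w$ and $w'$. This map is locally constant. By Theorem 5 for tuples of length one, it takes every value on every subset of size $\lambda^+$.

The graph $d^{-1}\{0\}$ and its complement are both open, and neither has a complete subgraph of size $\lambda^+$. In particular, the first is not $\lambda$-colourable, and $X$ is not a union of $\lambda$ homogeneous sets.

(2) Let $I=(\lambda^+,\prec)$ be the order of §2. The map
$$\beta\mapsto\{s\in T:s\subseteq w_{\beta'}\text{ for some }\beta'\preceq\beta\}$$
is strictly increasing with respect to inclusion. So $I$ embeds in the lexicographic order on ${}^\lambda2$. Replacing each digit $e$ by $e01$ gives an embedding $\phi:I\to R_\lambda$.

Partition $I$ into sets $I_{l,s}$ of size $\lambda^+$, for $l<2$ and $s\in{}^{<\lambda}2$. Put
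$$X_l=\{s^\frown\phi(\beta):s\in{}^{<\lambda}2,\ \beta\in I_{l,s}\}.$$
Every nonempty open interval of $R_\lambda$ contains all members of $R_\lambda$ extending some $s$. So both sets are $\lambda^+$-dense.

Suppose there were a monotone bijection between subsets of $X_0$ and $X_1$ of size $\lambda^+$. By the pigeonhole principle, it would yield one between subsets of size $\lambda^+$ of some $I_{0,s}$ and $I_{1,s'}$. Its graph would contradict the entangledness of $I$ for pairs. ∎

**An application to Boolean algebras.** Shelah's question arose in [9] from a problem of Monk about $\operatorname{inc}(B)$, the supremum of the sizes of sets of pairwise incomparable elements of a Boolean algebra $B$. Corollary 2 supplies in ZFC the interval algebra sought there. The reduction is Shelah's [9, §6]; we include a short argument.

Let $\lambda=\beth_{\omega_1}$, let $I$ be entangled of size $\lambda^+$, and let $B$ be its interval algebra. Then $\operatorname{inc}(B)\le\lambda$ by [9, Proposition 1.4]. Reversing $I$ if necessary, choose $\lambda^+$ increasing sequences $f_\alpha:\omega\to I$ with disjoint ranges.

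Let $U$ be a nonprincipal ultrafilter on $\omega$, and put $D=U\otimes U$, which concentrates on pairs $m<n$. The functions $(m,n)\mapsto[f_\alpha(m),f_\alpha(n))$ represent pairwise incomparable elements of the ultrapower, since an inclusion between two of them would give $f_\alpha=f_\beta$ modulo $U$. Hence
$$\operatorname{inc}(B^{\omega\times\omega}/D)\ge\lambda^+>\operatorname{inc}(B)^{\aleph_0}.$$

**Cases not covered.** The proof does not apply to strong limit cardinals of countable cofinality, or to singular limits of strongly inaccessible cardinals. We also do not claim that every $\lambda=\lambda^{\aleph_0}$ admits an entangled order of size $\lambda^+$.
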